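\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{lem}[Thm]{Lemma}
\renewcommand\theenumi{(\alph{enumi})}
\renewcommand\labelenumi{\theenumi}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Aut}{{\sf Aut}}
\newcommand{\Out}{{\sf Out}}
\newcommand{\Hom}{{\sf Hom}}
\newcommand{\Cay}{{\sf Cay}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\ov}{\overline}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1.} #2\\}

\title{Counting and finding the Cayley representations of a map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the Cayley representation problem for maps over all finite groups at once. A map with $n$ vertices has at most $n$ inequivalent representations as a Cayley map. This bound is attained for every $n$, and the representations can be found in polynomial time. The bound comes from Theorem~\ref{cyclic}: a cyclic subgroup of index $n$ in a finite group has at most $n$ conjugacy classes of complements. The algorithm comes from Theorem~\ref{rank}, which is not restricted to maps: a transitive group of degree $n$ whose point stabilizer has bounded rank has only $n^{O(1)}$ transitive subgroups, and they can be listed in polynomial time.
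\end{abstract}

\section{Introduction}

All groups in this paper are finite. An {\it oriented map} $\cM$ is a finite set of darts with two permutations $\rho$ and $\iota$ which generate a transitive group and satisfy $\iota^2=1$. Its vertices are the cycles of $\rho$ and its edges are the cycles of $\iota$. An isomorphism of maps is a bijection of darts which respects both permutations.

Let $S=(s_i)_{i\in\Z_d}$ be a sequence of generators of a group $H$, and let $\tau$ be a permutation of $\Z_d$ with $\tau^2=1$ and $s_{\tau(i)}=s_i^{-1}$. The {\it Cayley map} $\Cay(H,S,\tau)$ has dart set $H\times\Z_d$, with
$$\rho(h,i)=(h,i+1),\qquad \iota(h,i)=(hs_i,\tau(i)).$$
If the $s_i$ are distinct and non-trivial, the map is called {\it simple}. It is then a connected Cayley graph with a cyclic ordering of its connection set. Two Cayley maps are {\it Cayley isomorphic} if there is an isomorphism between them of the form $(h,i)\mapsto(\phi(h),i+j)$, where $\phi$ is a group isomorphism. A {\it Cayley representation} of $\cM$ is a Cayley map isomorphic to $\cM$. Two representations are {\it equivalent} if they are Cayley isomorphic. The general theory of Cayley maps is developed in \cite{RSJTW}.

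The {\it Cayley representation problem} asks for a full set of inequivalent representations of a given object. A solution says whether the object is a Cayley object, over which groups, and which other Cayley objects are isomorphic to it. Muzychuk and Somlai \cite{MS} studied the groups $H$ over which no map has two inequivalent representations. They showed that these {\it CIM-groups} are confined to a few families. For all other groups it remains to find out how many representations there can be, and how to obtain them.

By Babai's lemma \cite{Ba}, this is a question about the regular subgroups of the automorphism group. The known answers prescribe the regular subgroup. Muzychuk \cite{Mu} proved that a permutation group of degree $n$ has at most $\varphi(n)$ conjugacy classes of regular cyclic subgroups. These can be found in polynomial time by \cite{EP} for graphs, and by \cite{MP} in general. For graphs over some abelian groups close to cyclic ones, see \cite{NP,Ry}. In the case of a map it is the {\it stabilizer} which is cyclic, and the regular subgroup is arbitrary. Here Di, Guo and Li \cite{DGL} have recently studied the arc-transitive maps whose valency is coprime to the number of vertices. In general, the observation that a group of order $n$ has $\log_2 n$ generators gives only a quasi-polynomial bound, and we know of no earlier polynomial one.

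A subgroup $H\le G$ is a {\it supplement} to $C\le G$ if $G=HC$. It is a {\it complement} if in addition $H\cap C=1$. Our first result is the counterpart of Muzychuk's theorem for a cyclic stabilizer.

\begin{Thm}\label{cyclic}
\begin{enumerate}
\item A cyclic subgroup of index $n$ in a finite group has at most $n$ conjugacy classes of complements.
\item An oriented map with $n$ vertices has at most $n$ inequivalent Cayley representations, over all groups together. For every $n$ there is a map with exactly $n$, all of them over $\Z_n$.
\end{enumerate}
\end{Thm}

The extremal maps we construct have loops and multiple edges. We also give simple maps with $n/2$ representations for infinitely many $n$. We do not know whether $n/2$ is the maximum for simple maps with $n\ge2$.

The second result shows that a polynomial bound holds far beyond maps. The {\it rank} $\rk(G)$ of a group $G$ is the least $r$ such that every subgroup of $G$ of prime power order can be generated by $r$ elements. Cyclic and dihedral groups have rank at most $2$.

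\begin{Thm}\label{rank}
For every $r$ there is a constant $f=f(r)$ with the following properties.
\begin{enumerate}
\item A subgroup of rank at most $r$ in a finite group $G$ has at most $|G|^f$ supplements. They can be listed in time $O(|G|^f)$ from the multiplication table of $G$.
\item A transitive group of degree $n$ whose point stabilizer has rank at most $r$ has order at most $n^f$, and it has at most $n^f$ transitive subgroups. They can be listed in polynomial time from generators of the group.
\end{enumerate}
\end{Thm}

The exponent has to grow with $r$, since $\Z_p^r$ has $p^{rd}$ complements in $\Z_p^{r+d}$. We do not optimize it. The bound on the order in (b) was known for cyclic stabilizers, where Lucchini \cite{Lu} proved the sharp bound $n^2-n$ for $n\ge2$, and for primitive groups \cite{GSS}.

\begin{Thm}\label{alg}
Each of the following can be done in polynomial time.
\begin{enumerate}
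\item Given an oriented map, decide whether it is a Cayley map, and find a full set of its inequivalent Cayley representations.
\item Given a map on any closed surface, orientable or not, find all its vertex-regular groups of automorphisms.
\item For fixed $r$, given a graph or a relational structure whose point stabilizers have rank at most $r$, and generators of its automorphism group, find a full set of its inequivalent Cayley representations.
\end{enumerate}
\end{Thm}

In particular, whether a given Cayley map with $n$ vertices is a CI-map in the sense of \cite{MS} can be decided in polynomial time with fewer than $n$ tests of group isomorphism. The proofs depend on the classification of finite simple groups, through the results quoted where they are used.

Section~\ref{general} translates the problem into group theory. Section~\ref{sharp} contains the proof of Theorem~\ref{cyclic}. Section~\ref{bounded} prepares the tools for groups of bounded rank, and Section~\ref{last} proves Theorems~\ref{rank} and~\ref{alg}. The last two sections do not use Section~\ref{sharp}.

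\section{General observations}\label{general}

If $G=HC$ and $H\le Y\le G$, then $Y=H(C\cap Y)$. Similarly $Y=(H\cap Y)C$ if $C\le Y\le G$. Moreover, every conjugate of $H$ is a conjugate by an element of $C$, and is again a supplement to $C$. We use these facts without comment.

An automorphism of an oriented map $\cM$ is determined by the image of one dart. So $|\Aut(\cM)|$ is at most the number of darts. The stabilizer of a vertex acts faithfully on the darts of that vertex and commutes with $\rho$, so it is cyclic. The next statement is Babai's lemma \cite{Ba} in our setting.

\begin{lem}\label{babai}
Let $\cM$ be a vertex-transitive oriented map, $G=\Aut(\cM)$, and let $C$ be a vertex stabilizer. The equivalence classes of Cayley representations of $\cM$ are in bijection with the conjugacy classes of complements to $C$ in $G$.
\end{lem}
\begin{proof}
The complements to $C$ are the vertex-regular subgroups. An isomorphism from a Cayley map over $H$ to $\cM$ carries the group $\widehat H$ of left multiplications to such a subgroup. Conversely, let $H\le G$ be vertex-regular, let $d$ be the valency, and fix a dart $x$. Every dart is uniquely of the form $h\rho^i(x)$ with $h\in H$ and $i\in\Z_d$. The equations $\iota\rho^i(x)=s_i\rho^{\tau(i)}(x)$ then identify $\cM$ with $\Cay(H,S,\tau)$.

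Two representations, over $H$ and $K$, give conjugate subgroups exactly when some isomorphism between them carries $\widehat H$ to $\widehat K$. After composing it with a left multiplication, we may assume that it sends $(1,0)$ to some $(1,j)$. It is then a Cayley isomorphism. Conversely, a Cayley isomorphism carries $\widehat H$ to $\widehat K$.
\end{proof}

The following standard argument limits how far a supplement can be from containing an abelian normal subgroup.

\begin{lem}\label{affine}
Let $G=HC$, and let $V$ be an elementary abelian normal subgroup of $G$ with $|V:H\cap V|=p^e>1$. Then a section of $C$ is isomorphic to a transitive subgroup of $AGL_e(p)$, and the $p$-elements of this section have order less than $p(e+1)$. If $C$ is cyclic, then $e=1$ or $p^e=4$.
\end{lem}
\begin{proof}
Let $G$ act on the cosets of $H$. The $V$-orbit of the trivial coset is a block of size $p^e$, on which $V$ induces a regular elementary abelian group. The stabilizer of this block in $C$ is transitive on it and normalizes that group. This gives the section. A $p$-element of $AGL_e(p)$ is a unipotent matrix of size $e+1$, so its order is less than $p(e+1)$. If $C$ is cyclic, then the section has order $p^e$, whence $p^{e-1}<e+1$.
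\end{proof}

\section{Proof of Theorem~\ref{cyclic}}\label{sharp}

\subsection{Groups with a non-abelian socle}

We use two consequences of the classification. By Jones \cite{Jo}, a non-solvable primitive group of degree $b$ with a regular cyclic subgroup has a simple $2$-transitive socle $T$. It is one of the following:
\begin{itemize}
\item $A_b$, with $b\ge5$;
\item $PSL_d(q)$, with $b=(q^d-1)/(q-1)$;
\item $PSL_2(11)$ or $M_{11}$ with $b=11$, or $M_{23}$ with $b=23$.
\end{itemize}
In each case the derived subgroup of a point stabilizer of $T$ has order at least $4$. Secondly, a simple group has at most two inequivalent $2$-transitive actions of a given degree \cite[Theorem~5.3]{Ca}. The analysis of a minimal block below is of the kind used in \cite{Mu,MP}.

\begin{lem}\label{mono}
Let $G=MC$, where $C$ is cyclic and $M$ is the unique minimal normal subgroup of $G$. Assume that $M$ is non-abelian. Then the core-free complements $H$ to $C$ form at most three conjugacy classes, and each of them satisfies $|H'|\ge4$.
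\end{lem}
\begin{proof}
Write $M=T_1\times\dots\times T_k$ with $T_i$ simple, and put $T=T_1$ and $C^*=\NN_C(T)$. The group $C$ permutes the factors transitively. An element of $C$ which centralizes $T$ therefore centralizes $M$, and is trivial. So $C^*$ embeds in $\Aut(T)$.

Let $H$ be a core-free complement. Then $G$ is faithful on the cosets of $H$, and $C$ is regular on them. Let $\Delta$ be a minimal block of size $b>1$ containing the trivial coset; it may be the whole set. Its stabilizer $C_0$ in $C$ has order $b$ and fixes every block of the system, because $C$ is abelian. So the kernel of the action on the blocks is non-trivial, and it contains $M$.

The group induced on $\Delta$ by its stabilizer in $G$ is primitive. It contains a regular cyclic subgroup and the non-trivial normal subgroup $M^\Delta$. By Jones' theorem, $M^\Delta$ is its simple socle. Hence exactly one factor of $M$ acts non-trivially on $\Delta$. Replacing $H$ by a conjugate, we may assume that this factor is $T$. Then $C_0\le C^*$ and
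$$H\cap M=X\times T_2\times\dots\times T_k,$$
where $X$ is a point stabilizer of $T$ on $\Delta$. In particular $|H'|\ge|X'|\ge4$.

Since $X$ fixes only one point of $\Delta$, we may identify $\Delta$ with the class $[X]$ of $T$-conjugates of $X$. The stabilizer of $[X]$ in $\Aut(T)$ acts faithfully on $[X]$. Thus the stabilizer of $[X]$ in $C^*$ is a faithful abelian group containing the regular subgroup $C_0$, and so it equals $C_0$. This has two consequences.

First, $\NN_C(H\cap M)$ lies in $C_0$ and fixes the point $X$, so it is trivial. Hence $H=\NN_G(H\cap M)$, and the class of $H$ is determined by the $C^*$-orbit of $[X]$.

Second, this orbit has length $|C^*:C_0|$, which is at most $2$ by the second fact above. If $b=|C^*|$, there are at most two possibilities for $[X]$. If $b=|C^*|/2$, the two classes of degree $b$ form a single orbit. This gives at most three classes in all.
\end{proof}

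\subsection{The induction}

Part (a) of the theorem is the case $N=K=1$ of the following statement.

\begin{prop}\label{relative}
Let $C\le G$ be cyclic, $N\trianglelefteq G$, $L=CN$ and $K\le L$. The complements $H$ to $C$ in $G$ with $H\cap L=K$ lie in at most $|G:L|$ conjugacy classes of $G$.
\end{prop}
\begin{proof}
Choose a counterexample with $|G|$ minimal, and then with $|N|$ maximal. Thus $N$ is the core of $L$ in $G$, and $L\ne G$. Let $\cH$ be the set of complements in question, and put $\ell=|G:L|$. Then $L=KC$, and $|H:K|=\ell$ for $H\in\cH$. Bars denote images in $\ov G=G/N$. Note that $\ov C=\ov L$ is core-free in $\ov G$.

\step{1}{$G=CM$ for every normal subgroup $M>N$.}
Otherwise $L<L_1<G$, where $L_1=CM$. By the proposition for $L_1$, the subgroups $H\cap L_1$ with $H\in\cH$ lie in at most $|L_1:L|$ classes of $L_1$. By the maximality of $N$, the complements which meet $L_1$ in a given subgroup lie in at most $|G:L_1|$ classes. The product of these bounds is $\ell$, a contradiction.

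\medskip
Let $\ov M=M/N$ be a minimal normal subgroup of $\ov G$. By Step 1, $\ov G=\ov M\,\ov C$. If $\ov G$ is abelian, then $\ov C=1$ and $\ov G$ has prime order. Otherwise $\ov M=\ov G\,'$, so $\ov M$ is the only minimal normal subgroup. If $\ov M$ is an abelian $p$-group, then $\ov C\cap\ov M=1$, and $\ov C$ acts faithfully and irreducibly on $\ov M$. In that case $\ell=|\ov M|$ and $p$ does not divide $|\ov C|$.

\step{2}{$K\ne1$.}
Suppose that $K=1$. Then $L=C$ and $N\le C$. If $\ov G$ has prime order $p$, then $C$ is normal. The number of classes of complements is then $|H^1(\Z_p,C)|$. This group is a section of $C$ of exponent dividing $p$, so its order is at most $p=\ell$.

Otherwise $G=CG'$. As $\Aut(N)$ is abelian, $N$ is central in $G$. Every $H\in\cH$ maps isomorphically onto a complement $\ov H$ to $\ov C$ in $\ov G$. The complements with the same image as $H$ are complements to $N$ in $H\times N$, so their number is at most
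$$|\Hom(H,N)|\le|H:H'|.$$
If $\ov M$ is abelian, then it is a normal Sylow subgroup of order $\ell$. So $\ov H=\ov M$ and $|\cH|\le\ell$. If $\ov M$ is non-abelian, then either $\ov H=\ov M$, which is perfect, or $\ov H$ is core-free. By Lemma~\ref{mono} there are at most $1+3\ell/4\le\ell$ classes. Each case gives a contradiction.

\step{3}{$K\not\le N$.}
Otherwise $K=H\cap N$ is normal in every $H\in\cH$. Then $H/K$ is a complement of order $\ell$ to the cyclic group $\NN_C(K)K/K$ in $\NN_G(K)/K$. This group is smaller than $G$ by Step 2, so these complements lie in at most $\ell$ classes, a contradiction.

\step{4}{$HN=G$ for every $H\in\cH$.}
We have $\ov H\cap\ov C=\ov K\ne1$. Since $\ov G=\ov C\,\ov H$ and $\ov C$ is abelian, all conjugates of $\ov K$ lie in $\ov H$. Hence $\ov M\le\ov H$, and $HN=MK$. So the subgroup $G_0=HN$ does not depend on $H$. Put $C_0=C\cap G_0$. Each $H\in\cH$ is a complement to $C_0$ in $G_0$ which meets $C_0N=G_0\cap L$ in $K$, and $|G_0:C_0N|=\ell$. By minimality, $G_0=G$.

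\medskip
It follows that $L=KN$. The subgroup $N_0=K\cap N$ equals $H\cap N$ for every $H\in\cH$. Put
$$G_1=\NN_G(N_0)/N_0,\qquad R=\NN_N(N_0)/N_0,$$
and let $H_1$, $K_1$, $C_1$ be the images in $G_1$ of $H$, $K$, $\NN_C(N_0)$. Then $H_1$ is a complement in $G_1$ both to $R$ and to $C_1$. Also $H_1\cong\ov G$, $K_1\cong\ov C\ne1$ and
\begin{equation}\label{two}
RK_1=\NN_L(N_0)/N_0=C_1K_1.
\end{equation}
A product of two cyclic groups is metabelian by It\^o's theorem \cite[VI.4.4]{Hu}, so $R$ is solvable. Let $A/B$ be a chief factor of $G_1$ inside $R$. Lemma~\ref{affine}, applied in $G_1/B$, shows that $|A/B|$ is a prime or $4$.

Let $Q=H_1'\cong\ov M$. This is the unique minimal normal subgroup of $H_1$, and $H_1=QK_1$. Thus $Q$ determines $H$. The subgroup $M_1=RQ=RG_1'$ does not depend on $H$.

\step{5}{$\ov G\cong S_3$, and some chief factor of $G_1$ inside $R$ has order $4$.}
The derived subgroup $Q$ centralizes every chief factor of prime order. If it fails to centralize one of order $4$, then $H_1$ acts faithfully on that factor, and $\ov G\cong S_3$. So, if the claim is false, then for every $H\in\cH$ the group $Q$ centralizes all chief factors inside $R$. Multiplying a $G_1$-chief series of $R$ by $Q$, we get a subnormal series from $Q$ to $M_1$ with abelian factors.

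If $\ov M$ is non-abelian, then $Q$ is the last term of the derived series of $M_1$, and $|\cH|=1$. Suppose that $\ov M$ is an abelian $p$-group. Then $Q\le\OO_p(M_1)$, so $\OO_p(M_1)=\OO_p(R)Q$. By \eqref{two}, the cyclic group $C_1$ has index prime to $p$ in $RK_1$. Hence $\OO_p(R)$ is cyclic, and so it is centralized by $Q=H_1'$. Thus $\OO_p(M_1)=\OO_p(R)\times Q$, and the number of possibilities for $Q$ is at most
$$|\Hom(\ov M,\OO_p(R))|\le|\ov M|=\ell.$$
In both cases we have a contradiction.

\step{6}{The final contradiction.}
Now $\ell=3$ and $|K_1|=2$. By \eqref{two}, $R\cap C_1$ is a cyclic subgroup of index at most $2$ in $R$. Let $D$ be generated by the squares of the elements of $R$. Then $D\trianglelefteq G_1$, $D\le C_1$ and $|R:D|\le4$. Since $D$ is cyclic, the chief factor of order $4$ is $R/D$. Therefore $G_1/D\cong S_4$, and $C_1/D$ is cyclic of order $4$.

The conjugates of $C_1$ generate $G_1$, and they are abelian groups containing $D$. So $D$ is central. The group $S_4$ has one class of subgroups of order $6$, and $D$ has $|\Hom(S_3,D)|\le2$ complements in $H_1\times D$. Hence $\cH$ meets at most two conjugacy classes, and $2<\ell$.
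\end{proof}

The upper bound in part (b) now follows from Lemma~\ref{babai}.

\subsection{Extremal maps}

Let $H=\Z_n$ with $n\ge2$; the case $n=1$ is trivial. Let $S$ consist of $n$ consecutive copies of $(1,-1,0,0)$, and let $\tau=(0\;1)(2\;3)\cdots(4n-2\;\,4n-1)$. The shift $(h,i)\mapsto(h,i+4)$ is an automorphism commuting with $\widehat H$. It generates the vertex stabilizer, since an automorphism sends loops to loops. So the automorphism group is $\Z_n\times\Z_n$, and the stabilizer is a direct factor. It has exactly $n$ complements, all normal and cyclic. This completes the proof of Theorem~\ref{cyclic}.\qed

\medskip
{\bf Remark.} Here is a simple map with $n/2$ representations. Let $H=\Z_2^{k+1}$, $k\ge4$, have basis $x_1,\dots,x_k,z$, and put $x_0=x_1+x_2+x_3$. Take
$$S=(x_0,\dots,x_k,\,x_0+z,\dots,x_k+z),\qquad\tau=1.$$
As $\tau=1$, an automorphism fixing the vertex $0$ is given by a linear map $s_i\mapsto s_{i+j}$, which fixes $z$. Modulo $z$, the only linear relation among $x_0,\dots,x_k$ is $x_0+x_1+x_2+x_3=0$. Hence $k+1$ divides $j$, and the stabilizer has order $2$. The automorphism group modulo $\langle z\rangle$ is elementary abelian of order $n=|H|$. So exactly $n/2$ subgroups of index $2$ complement the stabilizer.

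\section{Groups of bounded rank}\label{bounded}

From now on $r$ is fixed. {\it Bounded} means bounded in terms of $r$, and the constants in $O(\cdot)$ depend only on $r$. Rank does not increase on passing to sections, and $\rk(G)\le\rk(N)+\rk(G/N)$ for $N\trianglelefteq G$.

A $p$-group of automorphisms of an abelian $p$-group of rank $a$ has rank at most $a(5a-1)/2$; see \cite[Lemma~5]{Ro}. Let $U$ be a normal subgroup of a $p$-group $P$, and let $A$ be maximal among the abelian normal subgroups of $P$ contained in $U$. Then $\CC_U(A)=A$, and so
\begin{equation}\label{selfc}
\rk(U)\le a+a(5a-1)/2,\qquad\text{where }a=\rk(A).
\end{equation}
The next lemma collects known facts.

\begin{lem}\label{facts}
Let $X$ be a group of bounded rank.
\begin{enumerate}
\item $|X|\le\exp(X)^{O(1)}$.
\item If $X$ is a $p$-group, then every $p$-subgroup of $\Aut(X)$ has bounded rank.
\item If $X$ is characteristically simple, then $\Aut(X)$ has bounded rank.
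\item If $X\le GL_d(q)$, then $|X|\le q^{O(d)}$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) A $p$-group of rank $s$ has a powerful subgroup of index at most $p^{s\lceil\log_2s\rceil+s}$, and this subgroup is a product of $s$ cyclic groups \cite[Theorem~2.13, Corollary~2.8]{DDMS}. Apply this to each Sylow subgroup.

(b) Let $Q$ be such a subgroup, and choose $A$ as above for $U=X$ and $P=X\rtimes Q$. Then $Q/\CC_Q(A)$ has bounded rank. The group $\CC_Q(A)$ acts trivially on $X/A$, because $\CC_X(A)=A$. Taking commutators with generators of $X$ embeds it in a bounded power of $A$.

(c) Let $X=\Z_q^s$. The $q$-subgroups of $GL_s(q)$ are covered by (b). For $p\ne q$, an abelian $p$-subgroup is diagonalizable over the algebraic closure, so it has rank at most $s$, and \eqref{selfc} applies. If $X=T^k$ with $T$ non-abelian simple, then $k$ is bounded, and $\Out(T)$ has bounded rank by the classification.

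(d) We may assume that $q$ is a prime. The kernel of the action on the composition factors $V_i$ of the module is a $q$-group of exponent at most $q^d$, so (a) applies to it. The irreducible group $X_i$ induced on $V_i$ has no alternating composition factor of large degree and no classical one of large dimension. By the theorem of Babai, Cameron and P\'alfy \cite{BCP}, a primitive group with this property has order polynomial in its degree. Applied to $V_i\rtimes X_i$, it gives $|X_i|\le|V_i|^{O(1)}$.
\end{proof}

Call a subgroup $H\le G$ {\it admissible} if $G=HC$ for some $C$ of rank at most $r$. Overgroups of an admissible subgroup $H$ are admissible, and so are its images in quotients of $G$. If $X\le H\le Y$ and $X\trianglelefteq Y$, then $H/X$ is admissible in $Y/X$.

\begin{lem}\label{key}
There are positive integers $g$ and $s$, depending only on $r$, such that the following hold for every admissible $H\le G$ and every $E\trianglelefteq G$.
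\begin{enumerate}
\item For each prime $p$ there is a Sylow $p$-subgroup $U$ of $E$ such that $H\cap U$ is a Sylow subgroup of $H\cap E$ and $|U:(H\cap U)\Phi(U)|\le p^g$.
\item If $H\cap E=1$, then $\rk(E)\le s$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $G=HC$ with $\rk(C)\le r$. There are Sylow $p$-subgroups $H_p$ of $H$ and $C_p$ of $C$ such that $P=H_pC_p$ is a Sylow subgroup of $G$ \cite[VI.4.6]{Hu}. Let $A\trianglelefteq P$, and write $|A:(H\cap A)\Phi(A)|=p^e$. Apply Lemma~\ref{affine} to $A/\Phi(A)$ in $P/\Phi(A)$. If $e>0$, it gives a section of $C_p$ of order at least $p^e$ and exponent less than $p(e+1)$. By Lemma~\ref{facts}(a), $p^e\le(p(e+1))^{O(1)}$. So $e$ is bounded, say by $g$.

Taking $A=U=P\cap E$ gives (a). If $H\cap E=1$, then every normal subgroup of $P$ inside $U$ is generated by $g$ elements. Now (b) follows from \eqref{selfc}.
\end{proof}

The next two lemmas count certain subgroups in terms of the index of their normalizer. In both, $w\ge2$, and the group $G$ is given by its multiplication table.

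\begin{lem}\label{small}
Let $M\trianglelefteq G$ have bounded rank. There are at most $w^{O(1)}$ non-trivial characteristically simple subgroups $X\le M$ with $|X|\,|G:\NN_G(X)|\le w$. The characteristically simple subgroups of $M$ can be listed in polynomial time.
\end{lem}
\begin{proof}
Every non-abelian simple group is generated by two elements of prime order \cite{Ki}. So $X$ is generated by a bounded number of elements of prime order, which gives the algorithm. Each of these elements has order at most $w$, and it has at most $w$ conjugates. It therefore suffices to show, for a prime $p\le w$, that $M$ has at most $w^{O(1)}$ classes of size at most $w$ consisting of elements of order $p$.

Fix a Sylow $p$-subgroup $P$ of $M$, and let $q$ be the largest power of $p$ not exceeding $w$. Such a class contains an element $x\in P$ for which $\CC_P(x)$ is a Sylow subgroup of $\CC_M(x)$. Then $|P:\CC_P(x)|$ divides $q$. Hence $x$ centralizes the normal subgroup $U=\langle y^q\mid y\in P\rangle$ of $P$. By Lemma~\ref{facts}(a), $|P:U|\le w^{O(1)}$. Two elements of order $p$ in $\CC_P(U)$ which lie in the same coset of $U$ differ by an element $z\in\mathbf Z(U)$ with $z^p=1$. There are $p^{O(1)}$ such $z$, and the bound follows.
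\end{proof}

Let $T$ be a non-abelian simple group. Call a subgroup $D$ with $1<D<T$ {\it weakly maximal} if $D=B\cap T$ for a maximal subgroup $B$ of some group $A$ with $T\le A\le\Aut(T)$. Then $B=\NN_A(D)$, $\NN_T(D)=D$ and $|A:B|=|T:D|$.

We need three results on such subgroups. If $T$ has a subgroup of index $b>1$, then $\Out(T)$ has at most $(\log_2b)^3$ subgroups \cite[Theorem~B]{BEJ}. An almost simple group has at most $b^c$ maximal subgroups of index $b$, for an absolute constant $c$ \cite{MaSh}. Each of these is generated by at most six elements \cite{BLS}. By the first two results, $T$ has $w^{O(1)}$ weakly maximal subgroups of index at most $w$. By the third, and since $T$ is $2$-generated, the weakly maximal subgroups can be listed in time polynomial in $|T|$.

\begin{lem}\label{nonab}
Let $E$ be a non-abelian minimal normal subgroup of $G$. One can list in polynomial time a family $\cD$ of subgroups $D$, with $1<D<E$, such that
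\begin{enumerate}
\item every admissible $H$ with $1<H\cap E<E$ normalizes a member of $\cD$;
\item at most $w^{O(1)}$ members of $\cD$ satisfy $|G:\NN_G(D)|\le w$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $E=T_1\times\dots\times T_k$ with $T_i\cong T$ simple. Let $\cD$ consist of the non-trivial subgroups
$$D=D_J\times\prod_{i\notin J}T_i,\qquad 1\le|J|\le2g,$$
where $D_J\le\prod_{i\in J}T_i$ is of one of two types:
\begin{itemize}
\item[(I)] $D_J=\prod_{i\in J}D_i$, with $D_i$ weakly maximal in $T_i$;
\item[(II)] $D_J$ is a direct product of full diagonal subgroups of the groups $\prod_{i\in I}T_i$, where $I$ runs over a possibly empty family of disjoint subsets of $J$, each of size at least $2$.
\end{itemize}
Since $|J|$ is bounded, $\cD$ can be listed in polynomial time.

(a) Let $X_i$ be the projection of $X=H\cap E$ to $T_i$. Suppose first that some $X_i$, say $X_1$, is neither $1$ nor $T_1$. Let $A_0\le\Aut(T_1)$ be the group induced by $\NN_H(T_1)$. Choose $D_1\ge X_1$ maximal among the proper $A_0$-invariant subgroups of $T_1$. Any proper subgroup of $A_0T_1$ which contains $A_0D_1$ meets $T_1$ in $D_1$, and so normalizes $D_1$. Hence $\NN_{A_0T_1}(D_1)$ is maximal in $A_0T_1$, and $D_1$ is weakly maximal. Let $J$ be the $H$-orbit of the index $1$, and let the $D_i$ with $i\in J$ be the $H$-conjugates of $D_1$. This defines an $H$-invariant subgroup $D\ge X$ of type (I), apart from the bound on $|J|$.

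If instead every $X_i$ is $1$ or $T_i$, put $D=X$ and $J=\{i\mid T_i\not\le X\}$. By Scott's lemma on subdirect products of simple groups \cite{Sc}, $D$ is of type (II), again apart from the bound on $|J|$.

In both cases $HD$ is admissible and $HD\cap E=D$. Let $p$ be a prime dividing $|T_1:D_1|$ in case (I), and any prime dividing $|T|$ in case (II). Apply Lemma~\ref{key}(a) to $HD$, and write $U=U_1\times\dots\times U_k$. The image of $D\cap U$ in $\prod_iU_i/\Phi(U_i)$ has codimension at most $g$. In case (I), $D_i\cap U_i\ne U_i$ for $i\in J$, so the codimension is at least $|J|$. In case (II), a Sylow subgroup of the diagonal on $I$ is isomorphic to $U_1$, so it contributes at least $|I|-1$ to the codimension. Every other index in $J$ contributes at least $1$. Thus $|J|\le2g$ in both cases.

(b) Let $|G:\NN_G(D)|\le w$. The set $J$ has at most $w$ images under $G$, and they cover $\{1,\dots,k\}$. So $k\le2gw$, and there are $w^{O(1)}$ choices for $J$. Also $|E:\NN_E(D)|\le w$. In type (I) this gives $|T_i:D_i|\le w$, so there are $w^{O(1)}$ choices for each $D_i$. In type (II), either $D_J=1$, or there is a diagonal and then $|T|\le w$. In the latter case $|\Aut(T)|\le w^2$, which leaves $w^{O(1)}$ choices for $D_J$.
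\end{proof}

\section{Proof of Theorems~\ref{rank} and~\ref{alg}}\label{last}

The plan is to place every admissible subgroup in a smaller section of $G$, using few sections of each size. A {\it window} of $G$ is a pair $(X,Y)$ with $X\trianglelefteq Y\le G$ and $|Y:X|<|G|$. Its {\it weight} is the integer $|X|\,|G:Y|\ge2$. It {\it contains} $H$ if $X\le H\le Y$.

\begin{prop}\label{cover}
There is a constant $c=c(r)\ge1$ with the following property. Every group $G$ has a family $\cF$ of windows such that each non-trivial admissible subgroup is contained in a member of $\cF$, and at most $w^c$ members have weight $w$, for each $w$. The family can be listed in time polynomial in $|G|$.
\end{prop}
\begin{proof}
Let $g$ and $s$ be as in Lemma~\ref{key}. Choose a bounded $s_1\ge\max(s,2g)$ which bounds the ranks in Lemma~\ref{facts}(b) and (c) whenever $\rk(X)\le s$.

For $M\trianglelefteq G$ of bounded rank, let $\cF(M)$ consist of the windows $(X,\NN_G(X))$, where $X\le M$ is non-trivial and characteristically simple. By Lemma~\ref{small}, it has $w^{O(1)}$ members of weight $w$. Every subgroup $H$ with $H\cap M\ne1$ is contained in one of them: take for $X$ a minimal normal subgroup of $H$ inside $M$.

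\step{1}{Reduction to a chief factor of large rank.}
If $\rk(G)\le s$, take $\cF=\cF(G)$. Otherwise choose a chief factor $M^*/R$ with $\rk(R)\le s<\rk(M^*)$. By Lemma~\ref{key}(b), every admissible subgroup meets $M^*$ non-trivially. So if $\rk(M^*/R)\le s_1$, we may take $\cF=\cF(M^*)$. Assume from now on that $\rk(M^*/R)>s_1$.

Let $M$ be minimal among the normal subgroups of $G$ with $MR=M^*$, and put $Z=M\cap R$. Then $M/Z$ is a chief factor of rank greater than $s_1$. Every normal subgroup of $G$ properly contained in $M$ lies in $Z$.

\step{2}{$Z$ is central in $M$.}
If $B\trianglelefteq G$, $B\le M$ and $\rk(M/B)\le s_1$, then $B\not\le Z$, and so $B=M$. Taking $B=\CC_M(A)$, we see from Lemma~\ref{facts}(c) that $M$ centralizes every chief factor $A$ of $G$ inside $Z$. Hence $Z$ is nilpotent, and $M$ induces a $q$-group on $\OO_q(Z)$ for each prime $q$. Now take $B=\CC_M(\OO_q(Z))$ and apply Lemma~\ref{facts}(b).

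\step{3}{The case where $M/Z$ is abelian.}
Here $M$ is nilpotent, so it is a $p$-group by minimality, and $\Phi(M)\le Z$. Let $\cF$ consist of $\cF(Z)$ and the windows $(X,\NN_G(X))$ with
$$X\le M,\qquad X\cap Z=1,\qquad|M:XZ|\le p^g.$$
Let $H$ be admissible. If $H\cap Z\ne1$, then $H$ is contained in a member of $\cF(Z)$. Otherwise $X=H\cap M$ satisfies these conditions, by Lemma~\ref{key}(a).

Since $|M:Z|>p^{2g}$, such an $X$ is non-trivial and $|M:Z|\le|X|^2$. If the weight is $w$, then $|X|\le w$. So there are at most $|M:Z|^g\le w^{2g}$ choices for the subspace $XZ/Z$. For each of them there are at most $|\Hom(X,Z)|\le w^s$ choices for $X$.

\step{4}{The case where $M/Z$ is non-abelian.}
Here $M=M'$ by minimality. Let $\cD$ be the family given by Lemma~\ref{nonab} for $E=M/Z$ in $G/Z$. Let $\cF$ consist of $(M,G)$ and the windows $(1,Y)$, where $Y/Z=\NN_{G/Z}(D)$ and $D\in\cD$. No member of $\cD$ is normal in $G/Z$, so these are windows. There are $w^{O(1)}$ of weight $w$.

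Let $H$ be admissible. By Lemma~\ref{key}(b), $HZ/Z$ meets $E$ non-trivially. If it contains $E$, then $M=(H\cap M)Z$, and so $M=M'\le H$. Otherwise Lemma~\ref{nonab}(a) applies.

\step{5}{The algorithm.}
Chief series, normalizers and quotients are found in polynomial time from the multiplication table. For bounded $t$, we have $\rk(A)>t$ exactly when some subgroup of $A$ of prime power order has minimal number of generators $t+1$. This can be tested by trying all $(t+1)$-tuples. For $M$ we take a smallest normal closure of an element of $M^*\setminus R$. In Step 3 we list the subspaces as common kernels of $g$ linear forms, and then try the at most $p^s$ lifts of order $p$ of each basis vector. The other windows are listed by Lemmas~\ref{small} and~\ref{nonab}.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{rank}(a).}
Build a rooted tree whose nodes are sections of $G$. The root is $G/1$, and the children of a node are the sections given by Proposition~\ref{cover} for that node. Let $H$ be admissible and contained in a node $Y/X$. Then $H/X$ is admissible in $Y/X$. So either $H=X$, or $H$ is contained in a child. Hence every admissible subgroup occurs as the bottom term $X$ of some node.

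We claim that the tree has at most $|G|^{c+2}$ nodes. This is clear for $G=1$. For $|G|\ge2$, a child of weight $w$ has order $|G|/w$. By induction the number of nodes is at most
$$1+\sum_{w\ge2}w^c\Bigl(\frac{|G|}{w}\Bigr)^{c+2}\le1+\frac23\,|G|^{c+2}\le|G|^{c+2}.$$
Each node is processed in polynomial time. To list the supplements to $C$, we keep those $X$ with $XC=G$.\qed

\medskip
For part (b) we need one more fact about simple groups.

\begin{lem}\label{simple}
If a non-abelian simple group $T$ has a proper subgroup $D$ of bounded rank, then $|T|\le|T:D|^{O(1)}$.
\end{lem}
\begin{proof}
For sporadic groups, alternating groups of bounded degree and groups of bounded Lie rank, this holds for every proper subgroup, by the known bounds on minimal degrees \cite[Chapter~5]{KL}. If $T=A_m$, then $\exp(D)\le{\rm lcm}(1,\dots,m)\le4^m$, so $|D|\le2^{O(m)}$ by Lemma~\ref{facts}(a). Suppose that $T\le PGL_m(q)$ is classical, acting on its natural module. Lemma~\ref{facts}(d), applied to the preimage of $D$, gives $|D|\le q^{O(m)}$. On the other hand $|T|\ge q^{\varepsilon m^2}$ for an absolute $\varepsilon>0$. In both cases $|D|\le|T|^{1/2}$ once $m$ exceeds a bound depending on $r$.
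\end{proof}

\noindent{\bf Proof of Theorem~\ref{rank}(b).}
Let $G$ be transitive of degree $n>1$, with point stabilizer $C$ of rank at most $r$. The transitive subgroups of $G$ are the supplements to $C$. So, by part (a), it suffices to prove that $|G|\le n^{O(1)}$. By Lemma~\ref{facts}(a), applied to $C$, it is enough to prove that $\exp(G)\le n^{O(1)}$.

Let $A$ be a minimal normal subgroup of $G$. Let $\Sigma$ be the set of its orbits, and let $\Delta\in\Sigma$ contain the given point. Put $b=|\Delta|\ge2$ and $B=(AC)^\Delta$. The kernel of the action of $G$ on $\Sigma$ embeds in a direct power of $B$, so
$$\exp(G)\le\exp(B)\exp(G^\Sigma).$$
The group $G^\Sigma$ has degree $n/b$, and its point stabilizer is a quotient of $C$. By induction, it remains to show that $\exp(B)\le b^{O(1)}$.

The group $V=A^\Delta$ is a transitive normal subgroup of $B$, and it is characteristically simple. The stabilizer $C^\Delta$ acts faithfully on $V$ by conjugation. If $V$ is abelian, then $|V|=b$, and $|B|\le b^{O(1)}$ by Lemma~\ref{facts}(d).

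Otherwise $V=T^k$ with $T$ non-abelian simple. The point stabilizer $D=V\cap C^\Delta$ has bounded rank and index $b$ in $V$, and it contains no simple factor of $V$. Lemma~\ref{simple}, applied to its intersection with one factor, gives $|T|\le b^{O(1)}$. By Lemma~\ref{facts}(a), a Sylow $2$-subgroup of $D$ has order at most $|T|_2^{O(1)}$. Hence $b\ge2^{k-O(1)}$, and so $2^k\le b^{O(1)}$. Since $C^\Delta\le\Aut(T)\wr S_k$, we obtain
$$\exp(B)\le|T|\cdot|\Aut(T)|\cdot\exp(S_k)\le|T|^3\,4^k\le b^{O(1)}.$$
This finishes the proof.\qed

\medskip
\noindent{\bf Proof of Theorem~\ref{alg}.}
For (a), compute $G=\Aut(\cM)$ by trying all images of one dart. If $G$ is not vertex-transitive, then there is no representation. Otherwise list the complements to a vertex stabilizer by Theorem~\ref{rank}(a), and keep one from each conjugacy class. The proof of Lemma~\ref{babai} turns them into Cayley maps.

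For (b), an automorphism is determined by the image of one flag, and the vertex stabilizers are cyclic or dihedral. So the same procedure works with $r=2$.

Part (c) follows from Theorem~\ref{rank}(b) and Babai's lemma \cite{Ba}.\qed

\end{document}
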